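\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ped}{\operatorname{Ped}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}

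\begin{document}
\title[Algebras with bounded trace]{A Dixmier-Douady theorem for\\ $C^*$-algebras with bounded trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the separable $C^*$-algebras with bounded trace up to Morita equivalence, and the separable subhomogeneous $C^*$-algebras up to isomorphism, with no hypotheses on the spectrum. The invariant consists of the spectrum $X$, weighted by the multiplicities with which sequences converge, and a homotopy class of weighted maps from $X$ into a fixed classifying space. Every such class occurs. The main step is a covering homotopy theorem: a deformation of a stable algebra with bounded trace is trivial whenever its weighted spectrum is. This fails for liminary algebras. We compute the classification in several cases, and show in particular that Fell algebras are classified by $H^3(X,\Z)$.
\end{abstract}

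\subjclass[2020]{46L05, 46L35, 46L85}
\keywords{Bounded trace; subhomogeneous algebra; Fell algebra; Dixmier-Douady invariant; covering homotopy theorem}
\maketitle

\section{Introduction}

Two classical theorems reduce the classification of a family of type~I $C^*$-algebras to homotopy theory. The $n$-homogeneous algebras with a given spectrum $X$ are classified by homotopy classes of maps from $X$ to $BPU(n)$ \cite{F,TT}, and the continuous-trace algebras are classified up to Morita equivalence by $H^3(X,\Z)$ \cite{DD}. Both theorems depend on local triviality. An Huef, Kumjian and Sims extended the second to Fell algebras, whose spectra are only locally Hausdorff, using a class in a sheaf cohomology group $H^2(X,\mathcal S)$ \cite{aHKS}. Clark, an Huef and Raeburn then looked for a computable version of this invariant, and explained how the lack of paracompactness defeats the usual methods \cite[\S7.3]{CaHR}.

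Beyond the Fell algebras lie the algebras with bounded trace. An algebra is Fell when all the upper multiplicities in its spectrum are $1$ \cite{A}, and has bounded trace when they are all finite \cite{ASS}. The larger class contains every subhomogeneous algebra, the algebras of connected semisimple Lie groups with finite centre \cite{Mi}, and the algebras of integrable principal groupoids \cite{CaH}. These algebras have no local models, and their spectra need not be locally Hausdorff. Vasil'ev \cite{V} and Niemiec \cite{N} have shown how to reconstruct a subhomogeneous algebra from its spaces of matrix representations, but their descriptions retain all the point-set gluing data. The closest homotopy classification that we know of is Dupr\'e's, for $C^*$-bundles of second order (with two types of fibre) over a Hausdorff base \cite{Du}. Here we give a homotopy classification of all separable $C^*$-algebras with bounded trace.

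In \S\ref{sec-back} and \S\ref{sec-top} we introduce the \emph{weighted spectrum}, which records the multiplicities with which sequences of irreducible representations converge. After some work on bundles in \S\ref{sec-bundles}, we prove in Theorem~\ref{thm-cht} that a stable algebra with weighted spectrum $X\times[0,1]$ has the form $C([0,1],A_0)$. This is an analogue of Palais' covering homotopy theorem for actions of compact Lie groups \cite{Pa}, and our overall strategy is modelled on his classification of $G$-spaces.

Our classifying space $\BB$ consists of the irreducible sequences of compact self-adjoint contractions, modulo unitary equivalence. In \S\ref{sec-maps} we construct a $C^*$-algebra from each weighted map of $X$ into $\BB$. Our main result, Theorem~\ref{thm-main}, says that the Morita equivalence classes of algebras with weighted spectrum $X$ correspond bijectively to the homotopy classes of such maps. If we also fix the dimensions of the irreducible representations, we get the isomorphism classes of subhomogeneous algebras. We make no assumptions about the separation properties, dimension or local structure of $X$.

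In \S\ref{sec-compute} we make the classification explicit. For the spectrum of a Fell algebra, we show that $H^2(X,\mathcal S)\cong H^3(X,\Z)$, so that the computable invariant sought in \cite{CaHR} exists and lies in the classical group. We then determine the effect of attaching a cell, which covers the spectra of all noncommutative CW complexes. In \S\ref{sec-ex} we give two examples. The first shows that unstable homotopy groups are unavoidable once there are multiplicities. The second shows that the covering homotopy theorem fails without bounded trace.

\section{Notation and background}\label{sec-back}

Our $C^*$-algebras are separable, apart from multiplier algebras and algebras of bounded fields. We write $\K=\K(\ell^2)$ and $I=[0,1]$. For $x\in\hat A$ we choose a representative $\pi_x$ acting on $H_x$, and write $a(x)=\pi_x(a)$. The Pedersen ideal $\Ped(A)$ is the smallest dense ideal of $A$. It contains $(b-\epsilon)_+$ for $b\geq0$ and $\epsilon>0$, and homomorphisms map Pedersen ideals into Pedersen ideals \cite[\S5.6]{Ped}. The algebra $A$ has \emph{bounded trace} if $x\mapsto\tr a(x)$ is bounded on $\hat A$ for every $a\in\Ped(A)_+$. Such algebras are liminary.

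For any $A$, let $\Rep(A)$ be the set of unitary equivalence classes of nondegenerate representations of $A$ by compact operators, including the zero representation. A homomorphism $\rho:A\to\K(H)$ has a class $[\rho]\in\Rep(A)$, namely that of its essential part. By the structure theory for algebras of compact operators, each $\mu\in\Rep(A)$ is a sum $\sum_y\mu(y)\delta_y$ of irreducible classes $\delta_y=[\pi_y]$ with finite multiplicities, and $A$ maps onto the $c_0$-direct sum $\bigoplus_{y\in\supp\mu}\K(H_y)$.

The following lemma is a version of results of Mili\v{c}i\'c \cite{Mi}.

\begin{lemma}\label{lem-rep}
There is a metrisable topology on $\Rep(A)$ in which $\mu_n\to\mu$ if and only if $\tr\mu_n(a)\to\tr\mu(a)$ for all $a\in\Ped(A)$. It has the following properties.
\begin{enumerate}
\item\label{rep-a} If homomorphisms $\rho_n:A\to\K$ converge pointwise in norm to $\rho$, then $[\rho_n]\to[\rho]$.
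\item\label{rep-b} If $\{\tr\mu_n(a)\}$ is bounded for each $a\in\Ped(A)$, then a subsequence of $\{\mu_n\}$ is represented by a pointwise convergent sequence of homomorphisms $A\to\K$.
\item\label{rep-c} If $\mu_n\to\mu$ and $a\in A$, then $\|\mu_n(a)\|\to\|\mu(a)\|$ and $\rank\mu(a)\leq\liminf\rank\mu_n(a)$. If $a\in\Ped(A)$, these ranks are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,a_2,\dots$ list the elements $(b-\epsilon)_+$ with $b$ in a countable dense subset of $A_+$ and $\epsilon>0$ rational. The set $P$ of nonempty products of the $a_i$ spans a dense subspace. Suppose that $\tr\mu=\tr\nu$ on $P$. Then $\tr\mu(a_iaa_i)=\tr\nu(a_iaa_i)$ for all $a\in A$. Given $y\in\supp(\mu+\nu)$, choose $i$ with $a_i(y)\neq0$, and choose $a$ which equals $a_i$ at $y$ and vanishes on the rest of $\supp(\mu+\nu)$. We get $\mu(y)=\nu(y)$. So convergence of the traces on $P$ defines a metrisable topology.

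If $\rho_n\to\rho$, then $\{a:\sup_n\rank\rho_n(a)<\infty\}$ is an ideal which contains every $a_i$, and hence contains $\Ped(A)$. So the traces converge on $\Ped(A)$, which gives \eqref{rep-a}.

For \eqref{rep-b} we only need the traces of the $a_i$ to be bounded. Since $\rank(b-\epsilon)_+\leq2\epsilon^{-1}\tr(b-\epsilon/2)_+$ for a positive operator $b$, there are $r_i$ with $\rank\mu_n(a_i)\leq r_i$ for all $n$. Choose representatives $\rho_n$ such that the range of $\rho_n(a_i)$ lies in the span of the first $r_1+\dots+r_i$ basis vectors, and use a diagonal argument.

It follows that if $\mu_n\to\mu$, then every subsequence has a further subsequence whose representatives converge pointwise to a representative of $\mu$. This gives \eqref{rep-c} and the convergence of the traces on $\Ped(A)$.
\end{proof}

In particular, every homomorphism $h:G\to A$ induces a continuous map $\mu\mapsto[\mu\circ h]$ from $\Rep(A)$ to $\Rep(G)$.

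\section{Weighted spectra}\label{sec-top}

Suppose that $A$ has bounded trace and $X=\hat A$. For a sequence in $X$, we write $x_n\wto\mu$ if $\delta_{x_n}\to\mu$ in $\Rep(A)$, and we view $\mu$ as a function from $X$ to $\N$. The \emph{weighted spectrum} of $A$ is the set $X$ with the relation $\wto$. For example, consider the algebra of continuous functions $I\to M_2(\C)$ whose value at $1$ is diagonal. A sequence in $[0,1)$ which tends to $1$ has limit $\delta_y+\delta_z$ with $y\neq z$. If the value at $1$ has to be scalar, the limit is $2\delta_1$.

We shall often use two consequences of Lemma~\ref{lem-rep}.
\begin{itemize}
\item[(W1)] Every sequence in $X$ has a $\wto$-convergent subsequence, and $x_n\wto\mu$ if and only if all such subsequences have limit $\mu$.
\item[(W2)] If $x_n\wto\mu$, then $\{x_n\}$ converges in $\hat A$ to every point of $\supp\mu$, and has no other cluster points.
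\end{itemize}
The second holds because $\|a(x_n)\|\to\|\mu(a)\|$ for all $a$. By (W1), a bijection between weighted spectra which preserves $\wto$ in one direction preserves it in both, and by (W2) it is a homeomorphism. An \emph{algebra over $X$} is an algebra with bounded trace whose weighted spectrum has been identified with $X$. An isomorphism or Morita equivalence is \emph{over $X$} if it induces the identity on $X$.

Closed and open subsets of $X$ are the weighted spectra of quotients and ideals. If $V$ is open, $x_n\in V$ and $x_n\wto\mu$ in $X$, then $x_n\wto\mu|_V$ in $V$. Applying Lemma~\ref{lem-rep} to homomorphisms $\rho_n\otimes\id$ shows that $A\otimes\K$ is an algebra over $X$. So by \cite{BGR} the weighted spectrum is a Morita invariant, and Morita equivalence over $X$ is the same as stable isomorphism over $X$. Similarly, the weighted spectrum $X\times I$ of $C(I,A)$ is determined by the rule
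\begin{equation}\label{eq-product}
x_n\wto\mu\text{ and }t_n\to t\quad\Longrightarrow\quad(x_n,t_n)\wto\mu\times\delta_t.
\end{equation}

An open subset $U$ of $X$ is \emph{unramified} if, whenever $x_n\wto\mu$ and $x\in U\cap\supp\mu$, we have $\mu=\delta_x$. We say that $X$ has \emph{finite length} if there are closed sets $\emptyset=X_0\subset X_1\subset\dots\subset X_l=X$ such that each $X_j\setminus X_{j-1}$ is unramified in $X_j$. The least such $l$ is the \emph{length} of $X$.

\begin{lemma}\label{lem-length}
Suppose that $r:X\to\N$ is bounded, and that $\sum_y\mu(y)r(y)\leq\liminf r(x_n)$ whenever $x_n\wto\mu$. Then $V=\{r>0\}$ is open and has finite length, with filtration $\{0<r\leq j\}$.
\end{lemma}

\begin{proof}
The sets $\{r\leq j\}$ are closed by (W1) and (W2). If $r(x_n)\leq j$, $x_n\wto\mu$ and $r(x)=j>0$ for some $x\in\supp\mu$, then the inequality forces $\mu|_V=\delta_x$.
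\end{proof}

By Lemma~\ref{lem-rep}, this applies to $r(x)=\rank e(x)$ for $e\in\Ped(A)_+$. So every weighted spectrum is the union of an increasing sequence of open sets of finite length. If $A$ is subhomogeneous, it also applies to $r(x)=\dim H_x$.

By a \emph{bundle} we mean a locally trivial bundle over a metrisable space with fibre $\K(H)$ and structure group $\operatorname{Aut}\K(H)$, for some separable Hilbert space $H$.

\begin{lemma}\label{lem-unram}
Let $A$ be an algebra over $X$, let $U$ be unramified, and let $J$ be the ideal with spectrum $U$. If $J$ is stable or homogeneous, then $J=\Gamma_0(E)$ for a bundle $E$ over $U$, and every $a\in A$ restricts to a continuous section of $E$.
\end{lemma}

\begin{proof}
If $x_n\to x\in U$, then $x_n\wto\delta_x$. So the elements of $\Ped(J)$ have continuous traces, and $J$ is a continuous-trace algebra. The bundle exists by \cite[Proposition~5.59]{tfb} or \cite[Theorem~3.2]{F}. Given $a\in A$, choose $b\in J$ with $b(x)=a(x)$. Then $\|(a-b)(x_n)\|\to0$, so $a$ is continuous at $x$.
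\end{proof}

The next lemma is not needed for the classification, but it makes the hypothesis of Theorem~\ref{thm-cht} easy to check.

\begin{lemma}\label{lem-slices}
Suppose that $A$ has bounded trace, that $\hat A$ is a topological product $X\times I$, and that the quotient of $A$ over each $\{x\}\times I$ has continuous trace. Give $X$ the weights of $X\times\{0\}$. Then $A$ is an algebra over $X\times I$.
\end{lemma}

\begin{proof}
We may assume that $A$ is stable. Suppose that $x_n\wto\mu$. By (W2), every limit $\nu$ of a subsequence of a sequence $\{(x_n,t_n)\}$ has support $\supp\mu\times\{t\}$ for some $t$. Fix $y\in\supp\mu$. The quotient over $\supp\mu\times I$ is a direct sum of copies of $C(I,\K)$. So some $b\in\Ped(A)_+$ is a rank-one projection on $\{y\}\times I$ and vanishes on the rest of $\supp\mu\times I$. The functions $g_n(t)=\tr b(x_n,t)$ are continuous, and $g_n(t_n)\to\nu(y,t)\in\Z$ along any subsequence as above. Hence the distance from $g_n(t)$ to $\Z$ tends to $0$ uniformly in $t$. Since $I$ is connected and $g_n(0)\to\mu(y)$, we get $\nu(y,t)=\mu(y)$. This proves \eqref{eq-product}.
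\end{proof}

\section{Transport in bundles}\label{sec-bundles}

Let $E$ be a bundle over $Z\times I$. A \emph{transport} for $E$ is a bundle isomorphism $\tau:E|_{Z\times\{0\}}\times I\to E$ which is the identity over $Z\times\{0\}$. Transports exist by the homotopy theorem for numerable fibre bundles, which holds for any structure group \cite{Do}. We write $\tau_z(t,s):E_{(z,s)}\to E_{(z,t)}$ for the resulting isomorphisms. The \emph{drift} of a section $b$ at $z$ is
\[
\Delta_\tau b(z)=\sup_{s,t\in I}\|\tau_z(t,s)b(z,s)-b(z,t)\|.
\]
We need transports with small drift, and we need estimates which do not depend on the dimension of $Z$.

\begin{prop}\label{prop-drift}
Fix $k,r\geq1$. There are nonempty words $w_1,\dots,w_N$ in $k$ variables such that the function $\Phi(b)=(\tr w_1(b),\dots,\tr w_N(b))$ has the following property. For every $\epsilon>0$ there exists $\delta>0$ such that, whenever
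\begin{itemize}
\item $E$ is a bundle over $Z\times I$,
\item $b=(b_1,\dots,b_k)$ are continuous sections whose values are self-adjoint contractions of rank at most $r$, and
\item $\diam\{\Phi(b(z,t)):t\in I\}<\delta$ for all $z\in Z$,
\end{itemize}
there is a transport $\tau$ with $\Delta_\tau b_i(z)\leq\epsilon$ for all $i$ and $z$.
\end{prop}

For the proof we use the standard device for patching path liftings (compare \cite{Do}).

\begin{lemma}\label{lem-patch}
Let $Z_0,Z_1,\dots$ be a locally finite open cover of $Z$, and let $\tau^j$ be a transport over $Z_j\times I$. Then there is a transport $\tau$ for $E$ such that every section $b$ satisfies
\[
\Delta_\tau b(z)\leq\sum_{\{j:z\in Z_j\}}\Delta_{\tau^j}b(z).
\]
\end{lemma}

\begin{proof}
Choose a partition of unity with $\supp\varphi_j\subset Z_j$. Set $s_{-1}=0$ and $s_j=\varphi_0+\dots+\varphi_j$. Let $\tau_z(t,0)$ be the composition, in order, of the maps
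\[
\tau^j_z\big(\min(t,s_j(z)),\min(t,s_{j-1}(z))\big),
\]
where the $j$th map is the identity for $z\notin\supp\varphi_j$. This defines a transport which follows $\tau^j$ on the interval $[s_{j-1}(z),s_j(z)]$, and the estimate is the triangle inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-drift}]
Let $S$ be the compact set of $k$-tuples of self-adjoint contractions in $M_{kr}(\C)$. Up to zero summands, each $b(z,t)$ is unitarily equivalent to a point of $S$. The traces of the nonempty words separate the unitary orbits in $S$, and by Hilbert's basis theorem finitely many words $w_1,\dots,w_N$ suffice. Set $\Sigma=\Phi(S)\subset\C^N$ and $\eta=\epsilon/(4N+2)$.

We claim that each $\sigma\in\Sigma$ has a neighbourhood $O$ with this property: for any $Z$, $E$ and $b$ such that $\Phi\circ b$ takes values in $O$, there is a transport for which the $b_i$ have drift at most $2\eta$. Write $\sigma=\Phi(c)$ and $F=C^*(c_1,\dots,c_k)$. Let $S_j=\{c'\in S:|\Phi(c')-\sigma|\leq1/j\}$, and let $G_j\subset C(S_j,M_{kr}(\C))$ be generated by the coordinate functions $g_i$. The sets $S_j$ decrease to the orbit of $c$, so $F$ is the direct limit of the $G_j$ under the surjective restriction maps. Finite-dimensional algebras are semiprojective \cite{Bl}. So for some $j$ there is a homomorphism $F\to G_j$ which maps each $c_i$ to within $\eta$ of $g_i$. Take for $O$ the open ball of radius $1/j$ about $\sigma$.

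If $\Phi\circ b$ takes values in $O$, then $g_i\mapsto b_i$ defines a homomorphism of $G_j$ into the bounded continuous sections $\Gamma_b(E)$. We thus get $\iota:F\to\Gamma_b(E)$ with $\|\iota(c_i)-b_i\|\leq\eta$. Nearby homomorphisms $\iota_0,\iota_1:F\to\K(H)$ are conjugate by a unitary which depends continuously on $\iota_1$: take the polar part of $\int\tilde\iota_1(u)\tilde\iota_0(u)^*\,du$, where we integrate over the unitary group of the unitisation $F\oplus\C$. So $E$ has local trivialisations in which $\iota$ is constant. After splitting $Z$ into clopen sets, this reduces the structure group to the stabiliser of one homomorphism $F\to\K(H)$. The homotopy theorem now gives a transport for which $\iota(F)$ has zero drift, and the claim follows.

Since $\dim\Sigma\leq2N$, there is a finite open cover $\{O_j\}$ of $\Sigma$ by sets with the property in the claim, such that no point lies in more than $2N+1$ of them. Let $\delta$ be a Lebesgue number for this cover. Given $b$ as in the proposition, the open sets $Z_j=\{z:\Phi(b(z,t))\in O_j\text{ for all }t\}$ cover $Z$. Lemma~\ref{lem-patch} gives a transport with drift at most $(2N+1)2\eta=\epsilon$.
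\end{proof}

\section{The covering homotopy theorem}\label{sec-cht}

Let $A$ be an algebra over $X\times I$, and let $A_t$ be its quotient over $X\times\{t\}$. A \emph{trivialisation} of $A$ is an isomorphism $C(I,A_0)\to A$ over $X\times I$ which induces the identity on $A_0$. Trivialisations are linear for the Dauns-Hofmann actions of $C(I)$.

\begin{thm}\label{thm-cht}
Let $X$ be a weighted spectrum and let $A$ be an algebra over $X\times I$. Suppose either that $A$ is stable, or that $A$ is subhomogeneous and $\dim H_{(x,t)}$ does not depend on $t$. Then $A$ has a trivialisation.
\end{thm}

When $X$ has finite length, we extend trivialisations from quotients one layer at a time. In general we have to assemble trivialisations of ideals, and for this we show that they are approximately unique.

\begin{lemma}\label{lem-extend}
Let $U\subset X$ be unramified, and suppose that the ideal $J$ of $A$ over $U\times I$ is stable or homogeneous. If $Q=A/J$ has a trivialisation $\theta$, then $A$ has a trivialisation.
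\end{lemma}

\begin{proof}
The set $U\times I$ is unramified, so by Lemma~\ref{lem-unram} we have $J=\Gamma_0(E)$ and $A\subset Q\oplus\Gamma_b(E)$. Choose generators $q_i=(b_i-\epsilon_i)_+$ of $Q_0$, with $b_i$ positive contractions. By lifting $\theta(1\otimes b_i)$ and applying functional calculus, we get positive contractions $a_i\in\Ped(A)$ which lift $\theta(1\otimes q_i)$. Each $a_i$ has bounded rank. Let $\Phi_n$ and $\delta_n$ be given by Proposition~\ref{prop-drift} for the tuple $(a_1,\dots,a_n)$ and $\epsilon=1/n$. For $x\in U$, let $d_n(x)$ be the diameter of the set of values which $\Phi_n(a_1,\dots,a_n)$ takes on $\{x\}\times I$.

We claim that $d_n\in C_0(U)$. Suppose that $\{x_j\}$ leaves every compact subset of $U$. Passing to a subsequence, we have $x_j\wto\mu$, and $\supp\mu\cap U=\emptyset$ by (W2). If $t_j\to t$, then $(x_j,t_j)\wto\mu\times\delta_t$. Hence, for every word $w$,
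\[
\tr w(a_1,\dots,a_n)(x_j,t_j)\to\tr\mu\big(w(q_1,\dots,q_n)\big).
\]
The limit does not depend on $t$, so $d_n(x_j)\to0$, as claimed.

Choose compact sets $K_n\subset\inter K_{n+1}$ with union $U$ such that $d_n<\delta_n$ off $K_n$. The sets $Z_0=\inter K_2$ and $Z_n=(\inter K_{n+2})\setminus K_n$ form a locally finite cover of $U$, and no point lies in three of them. Over $Z_0\times I$ take any transport. Over $Z_n\times I$ take one for which $a_1,\dots,a_n$ have drift at most $1/n$. Lemma~\ref{lem-patch} gives a transport $\tau$ with $\Delta_\tau a_i(x)\leq2/n$ for $i\leq n$ and $x\notin K_{n+2}$.

Now consider the $C(I)$-linear isomorphism
\[
\theta\oplus\tau:C(I,Q_0)\oplus\Gamma_b(E|_{U\times\{0\}}\times I)\to Q\oplus\Gamma_b(E).
\]
It maps $C(I,J_0)$ onto $J$. If $a_i^0$ is the image of $a_i$ in $A_0$, then it maps $1\otimes a_i^0$ into $a_i+J$, because the drift of $a_i$ vanishes at infinity. The algebra $A$ is generated by $J$ and the sets $C(I)a_i$, and similarly for $C(I,A_0)$. So $\theta\oplus\tau$ restricts to a trivialisation of $A$.
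\end{proof}

We recall that if $D$ is stable, then the unitaries in $1+D$ are strictly dense in the unitary group of $M(D)$. Indeed, choose isometries $s_n,s_n'\in M(D)$ with complementary ranges such that $s_n\to1$ strictly. Then a unitary $w$ is the strict limit of $s_nws_n^*+s_n'w^*s_n'^*$. These unitaries are products of exponentials by Whitehead's lemma, and $\exp(ih)$ is the strict limit of $\exp(ie_mhe_m)$ for an approximate identity $\{e_m\}$.

\begin{lemma}\label{lem-inner}
Let $B$ be a stable algebra over a weighted spectrum $X$ of finite length. Let $\{\beta_t:t\in I\}$ be a point-norm continuous path of automorphisms of $B$ over $X$ with $\beta_0=\id$. For every finite $F\subset B$ and $\epsilon>0$, there is a norm-continuous path of unitaries $u_t\in1+B$ such that $u_0=1$ and $\|\beta_t(b)-u_tbu_t^*\|<\epsilon$ for $b\in F$ and $t\in I$.
\end{lemma}

\begin{proof}
We use induction on the length $l$, the case $l=0$ being trivial. Let $U=X\setminus X_{l-1}$, and let $J=\Gamma_0(E)$ be the ideal over $U$. Apply the inductive hypothesis to $B/J$ and $\epsilon/3$, and lift the resulting path to a path of unitaries $v_t\in1+B$ with $v_0=1$. Set $\alpha_t=\Ad v_t^*\circ\beta_t$ and
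\[
K=\{x\in X:\|(\alpha_t(b)-b)(x)\|\geq\epsilon/3\text{ for some $t\in I$ and $b\in F$}\}.
\]
Then $K\subset U$. The set $K$ is the projection of a compact subset of $X\times I$ \cite[Proposition~3.3.7]{D}, and hence is compact.

The unitaries which implement $\alpha_t$ on the fibres of $E$ form a principal $\T$-bundle over $U\times I$. The section $1$ over $U\times\{0\}$ therefore extends to a strictly continuous section $w$. Since $\pi_x(J)$ acts nondegenerately, we have $\alpha_t(b)(x)=\Ad w(x,t)(b(x))$ for all $b\in B$ and $x\in U$. Choose $\varphi\in C_c(U,[0,1])$ with $\varphi=1$ on $K$. Set $w'(x,t)=w(x,\varphi(x)t)$ for $x\in U$, and $w'(x,t)=1$ otherwise. Elements of $C(I,B)$ are continuous sections over $U\times I$, and $w'-1$ has compact support there. So $w'-1$ multiplies $C(I,B)$ into $C(I,J)$ on both sides, and $w'$ is a unitary multiplier of $C(I,B)$.

For $b\in F$, the operators $\Ad w'(x,t)(b(x))$ and $\alpha_t(b)(x)$ are equal if $x\in K$. If $x\notin K$, both are within $\epsilon/3$ of $b(x)$. Thus $\|\beta_t(b)-\Ad(v_tw_t')(b)\|\leq2\epsilon/3$. Now approximate $vw'$ strictly by a unitary $z\in1+C(I,B)$. Since $v_0w_0'=1$, the path $u_t=z_tz_0^*$ has the required properties once the approximation is good enough.
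\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cht}]
In the subhomogeneous case, filter $X$ by dimension and apply Lemma~\ref{lem-extend} finitely many times. The same argument works when $A$ is stable and $X$ has finite length.

For a general stable $A$, write $X$ as an increasing union of open sets $V_n$ of finite length. Let $A^n\subset A$ and $B^n\subset C(I,A_0)$ be the ideals over $V_n\times I$, and choose trivialisations $\theta_n:B^n\to A^n$. Choose increasing finite sets $F_n'\subset B^n$ and $F_n''\subset A^n$ whose unions are dense in $C(I,A_0)$ and $A$.

We modify the $\theta_n$ inductively. Once $\theta_n$ is fixed, set $F_n=F_{n-1}\cup F_n'\cup\theta_n^{-1}(F_n'')$, where $F_0=\emptyset$. Lemma~\ref{lem-inner} applies to the automorphism $\theta_{n+1}^{-1}\circ\theta_n$ of $B^n$. Since elementary tensors span a dense subspace of $B^n$, there is a unitary $u\in1+B^n$ with $u_0=1$ such that $\Ad u$ is within $2^{-n}$ of this automorphism on $F_n$. Replace $\theta_{n+1}$ by the trivialisation $\theta_{n+1}\circ\Ad u$. Then $\|\theta_{n+1}(b)-\theta_n(b)\|\leq2^{-n}$ for $b\in F_n$.

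It follows that $\{\theta_n\}$ converges pointwise on $\bigcup_nB^n$, and the limit extends to a homomorphism $\theta:C(I,A_0)\to A$. Its range comes within $2^{1-n}$ of each element of $F_n''$, so $\theta$ is surjective. The identities $\|\theta_n(b)(x,t)\|=\|b(x,t)\|$ and $\theta_n(b)_0=b_0$ pass to the limit, and so $\theta$ is a trivialisation.
\end{proof}

\section{The $C^*$-algebra of a weighted map}\label{sec-maps}

Let $X$ be a weighted spectrum and $G$ a $C^*$-algebra. A function $f$ from $X$ to the irreducible classes in $\Rep(G)$ is a \emph{weighted map} if, whenever $x_n\wto\mu$,
\[
f\text{ is injective on }\supp\mu\quad\text{and}\quad f(x_n)\to\sum_y\mu(y)f(y)\text{ in }\Rep(G).
\]
(It is part of the requirement that this sum belongs to $\Rep(G)$.) A \emph{realisation} of $f$ is an algebra $A$ over $X$ with a homomorphism $h:G\to A$ such that each $\pi_x\circ h$ is irreducible and has class $f(x)$.

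\begin{prop}\label{prop-real}
Every weighted map $f$ has a realisation, and its algebra is unique up to isomorphism over $X$.
\end{prop}

We construct the algebra from operator fields, in the spirit of \cite{F}. Represent $f(x)$ on a Hilbert space $H_x$, and write $c(x)=f(x)(c)$ for $c\in G$. For a bounded field $a\in\prod_x\K(H_x)$, set $\|a\|_\mu=\sup_{y\in\supp\mu}\|a(y)\|$. If $x_n\wto\mu$, then
\begin{equation}\label{eq-onto}
G\text{ maps onto }\bigoplus_{y\in\supp\mu}\K(H_y),\quad\text{and}\quad\|c(x_n)\|\to\|c\|_\mu\text{ for }c\in G.
\end{equation}
Let $A_f$ be the set of bounded fields $a$ such that, whenever $x_n\wto\mu$, there exists $c\in G$ with
\begin{equation}\label{eq-Af}
\|a-c\|_\mu=0\quad\text{and}\quad\|a(x_n)-c(x_n)\|\to0.
\end{equation}
By \eqref{eq-onto}, every $c$ with $\|a-c\|_\mu=0$ then satisfies \eqref{eq-Af}. It follows from \eqref{eq-onto} too that $A_f$ is closed under uniform limits, so $A_f$ is a $C^*$-algebra containing the image of $G$. Since $f$ need not be injective, the issue is whether $A_f$ has enough elements.

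\begin{lemma}\label{lem-sep}
There is a countable subset of $A_f$ which contains, for each pair of distinct points of $X$, a field vanishing at exactly one of them.
\end{lemma}

\begin{proof}
First suppose that $X$ has finite length $l$, and use induction on $l$. Set $C=X_{l-1}$ and $U=X\setminus C$. Let $R$ be any algebra over $X$, and let $\Omega$ be the closure of $U$ in $\Rep(R)$. This is a compact metrisable space by (W1). Since $U$ is unramified, $\Omega$ is the disjoint union of $U$ and the closed set $\partial=\{\mu\in\Omega:\supp\mu\subset C\}$.

Suppose that $a\in A_{f|_C}$ and $g\in C(\Omega,G)$ satisfy
\begin{equation}\label{eq-match}
\|a-g(\mu)\|_\mu=0\quad\text{for all }\mu\in\partial.
\end{equation}
Extend $a$ to $X$ by setting $a(x)=g(x)(x)$ for $x\in U$. If $x_n\in U$ and $x_n\wto\mu$, then \eqref{eq-Af} holds with $c=g(\mu)$. By splitting an arbitrary sequence into its terms in $U$ and its terms in $C$, we see that the extension belongs to $A_f$. Taking $a=0$ and $g=\varphi\otimes c$ with $\varphi|_\partial=0$ gives countably many fields which separate each point of $U$ from all other points. To complete the inductive step, it suffices to find, for each $a\in A_{f|_C}$, a function $g$ satisfying \eqref{eq-match}.

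Fix $\mu\in\partial$. Every sequence of distinct points $y_n\in\supp\mu$ satisfies $y_n\wto0$, and hence $\|a(y_n)\|\to0$. So by \eqref{eq-onto} there exists $c_\mu\in G$ with $\|a-c_\mu\|_\mu=0$. We claim that $\|a-c_\mu\|_\nu\to0$ as $\nu\to\mu$ in $\partial$. If not, there are $\nu_n\to\mu$ and $y_n\in\supp\nu_n$ such that $\|(a-c_\mu)(y_n)\|$ is bounded away from $0$, and we may assume that $y_n\wto\lambda$. For $b\in R$ we have
\[
\|\lambda(b)\|=\lim\|b(y_n)\|\leq\lim\|\nu_n(b)\|=\|\mu(b)\|,
\]
so $\supp\lambda\subset\supp\mu$. Thus $\|a-c_\mu\|_\lambda=0$, and we contradict \eqref{eq-Af}. This proves the claim.

A partition of unity now gives, for each $\epsilon>0$, a function $g=\sum_i\varphi_i\otimes c_{\mu_i}$ with $\|a-g(\nu)\|_\nu\leq\epsilon$ for all $\nu\in\partial$. The homomorphism $g\mapsto(g(\nu)(y))_{\nu\in\partial,\,y\in\supp\nu}$ has closed range, so some $g$ satisfies \eqref{eq-match} exactly.

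For general $X$, take $e\in\Ped(G)_+$. Lemmas~\ref{lem-rep} and~\ref{lem-length}, applied to $r(x)=\rank e(x)$, show that $V=\{x:e(x)\neq0\}$ is open and has finite length. Restricting each $f(x)$ to the closed ideal $G_e$ generated by $e$ gives a weighted map $f_V:V\to\Rep(G_e)$. The elements of $G_e$ vanish off $V$, so extension by zero maps $A_{f_V}$ into $A_f$. Since $X$ is the union of an increasing sequence of such sets $V$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-real}]
Let $D$ be any separable $C^*$-subalgebra of $A_f$ containing the image of $G$. The evaluations $\ev_x$ are irreducible representations of $D$. We claim that
\begin{equation}\label{eq-conv}
x_n\wto\mu\quad\Longrightarrow\quad[\ev_{x_n}]\to\sum_y\mu(y)[\ev_y]\text{ in }\Rep(D).
\end{equation}
It is enough to check this along a subsequence of any given subsequence. So by Lemma~\ref{lem-rep} we may assume that there are isometries $v_n$ and $v$ into $\ell^2$ such that
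\[
v_nc(x_n)v_n^*\to v\Big(\bigoplus_yc(y)\otimes1_{\mu(y)}\Big)v^*\quad\text{for }c\in G.
\]
By \eqref{eq-Af}, the same holds with $c$ replaced by any $a\in D$. This gives \eqref{eq-conv}.

The $\ev_x$ form a faithful family, so every $\pi\in\hat D$ is the limit of a sequence $\ev_{x_n}$, and we may assume that $x_n\wto\mu$. Then $\|\pi(a)\|\leq\|a\|_\mu$ for $a\in D$, and hence $\pi$ is equivalent to $\ev_y$ for some $y\in\supp\mu$. Thus $x\mapsto[\ev_x]$ maps $X$ onto $\hat D$, and $D$ has bounded trace by \eqref{eq-conv} and (W1). If $D$ contains the countable set of Lemma~\ref{lem-sep}, then this map is also injective, and \eqref{eq-conv} says that $D$ is a realisation of $f$.

Now let $(A,h)$ be any realisation. We may take $\pi_x$ to act on $H_x$ with $\pi_x(h(c))=c(x)$, and view $A$ as an algebra of fields. Then $A\subset A_f$ by \eqref{eq-onto} and Lemma~\ref{lem-rep}\eqref{rep-c}. Let $a\in A_f$ and $D=C^*(A,a)$. The irreducible representations of the liminary algebra $D$ are the $\ev_x$, and they restrict to inequivalent irreducible representations of $A$. So $A=D$ by the Stone-Weierstrass theorem for postliminary algebras \cite[Proposition~11.1.6]{D}. Thus $A=A_f$.
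\end{proof}

\section{The classification theorem}\label{sec-main}

Let $\FF$ be the universal $C^*$-algebra generated by a sequence of self-adjoint contractions, and let $\BB\subset\Rep(\FF)$ be the set of irreducible classes. A \emph{homotopy} of weighted maps $X\to\BB$ is a weighted map $X\times I\to\BB$, and we write $[X,\BB]$ for the set of homotopy classes. For a bounded function $d:X\to\{1,2,\dots\}$, we define $[X,\BB]_d$ in the same way, using only maps and homotopies whose values at $x$ have dimension $d(x)$.

Let $A$ be an algebra over $X$. We call a homomorphism $h:\FF\to A$ \emph{admissible} if $f_h:x\mapsto[\pi_x\circ h]$ is a weighted map into $\BB$. The convergence condition is automatic. So $h$ is admissible exactly when the classes $f_h(x)$ are irreducible, and are distinct on the support of each limit. This depends only on the range of $h$. Surjections are admissible, and they exist because $A$ is separable.

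\begin{thm}\label{thm-main}
Let $X$ be the weighted spectrum of a separable $C^*$-algebra with bounded trace. For an algebra $A$ over $X$, the homotopy class $\gamma(A)$ of $f_h$ does not depend on the choice of surjection $h:\FF\to A$.
\begin{enumerate}
\item\label{main-a} The map $\gamma$ is a bijection from the algebras over $X$, modulo Morita equivalence over $X$, onto $[X,\BB]$.
\item\label{main-b} For each bounded $d$, the same construction gives a bijection from the algebras over $X$ with $\dim H_x=d(x)$, modulo isomorphism over $X$, onto $[X,\BB]_d$.
\end{enumerate}
In particular, two separable $C^*$-algebras $A$ and $B$ with bounded trace are Morita equivalent if and only if some isomorphism of their weighted spectra carries $\gamma(A)$ to $\gamma(B)$.
\end{thm}

\begin{proof}
We first show that if $h$ is admissible and $k:\FF\to A$ is surjective, then $f_h$ and $f_k$ are homotopic. We use the familiar shuffle from the theory of universal bundles. Let $a=(a_i)$ and $b=(b_i)$ be the images of the generators under $h$ and $k$. Set $a'=(a_1,0,a_2,0,\dots)$ and $b'=(0,b_1,0,b_2,\dots)$, and consider the polygonal path with vertices
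\[
a,\quad a',\quad a'+b',\quad b',\quad b.
\]
The points of the first segment generate $C^*(a)$, because we can solve for the $a_i$ recursively. All other points of the path generate $A$. So we have a path of admissible homomorphisms. It defines an admissible homomorphism $\FF\to C(I,A)$, and hence a homotopy from $f_h$ to $f_k$. If every $\pi_x\circ h$ is irreducible, then this homotopy preserves dimensions.

Thus $\gamma(A)$ is well defined in both settings, and it is clearly invariant under isomorphisms over $X$. The homomorphism $k\otimes e_{11}:\FF\to A\otimes\K$ is admissible and gives the same weighted map as $k$. So $\gamma(A\otimes\K)=\gamma(A)$ in $[X,\BB]$, and $\gamma$ is Morita invariant.

If $f$ is a weighted map and $(A,h)$ is a realisation of $f$, then $h$ is admissible and $\gamma(A)=[f]$. So Proposition~\ref{prop-real} gives surjectivity in \eqref{main-a} and \eqref{main-b}.

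For injectivity, suppose that $F$ is a homotopy between the maps defined by surjections onto $A$ and $B$. Let $D$ be a realisation of $F$. Then $D_0$ and $D_1$ are realisations of the two ends of $F$, so by Proposition~\ref{prop-real} they are isomorphic over $X$ to $A$ and $B$. For \eqref{main-a}, apply Theorem~\ref{thm-cht} to $D\otimes\K$ and evaluate at $1$ to get $A\otimes\K\cong B\otimes\K$ over $X$. For \eqref{main-b}, apply it to $D$.
\end{proof}

\begin{rmk}
If $X$ is compact and is unramified in itself, then the weighted maps are just the continuous maps into the metrisable space $\BB$. In this case Theorem~\ref{thm-main} reduces to the classical theorems, with $\BB$ playing the part of $K(\Z,3)$, and its $n$-dimensional points the part of $BPU(n)$.
\end{rmk}

\section{Computing the classification}\label{sec-compute}

\subsection{Fell algebras}

Let $X$ be second-countable and locally Hausdorff, and suppose that each point has a base of compact neighbourhoods. These spaces are precisely the spectra of separable Fell algebras \cite{aHKS,CaHR}. Let $\mathcal R$ and $\mathcal S$ be the sheaves of continuous functions on $X$ with values in $\R$ and $\T$. In \cite[\S7]{aHKS}, each Fell algebra $A$ is assigned a class $\delta(A)$ in the sheaf cohomology group $H^2(\hat A,\mathcal S)$. It is proved there that every class occurs, and that $A$ and $B$ are Morita equivalent if and only if a homeomorphism of their spectra carries $\delta(A)$ to $\delta(B)$.

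\begin{thm}\label{thm-Fell}
For $X$ as above, $H^k(X,\mathcal R)=0$ for $k\geq2$, and the connecting map $H^2(X,\mathcal S)\to H^3(X,\Z)$ is an isomorphism. Hence separable Fell algebras are classified up to Morita equivalence by their spectrum $X$ and a class in $H^3(X,\Z)$, and every class occurs.
\end{thm}

\begin{proof}
Cover $X$ by open Hausdorff sets $U_1,U_2,\dots$, and set $V_n=U_1\cup\dots\cup U_n$. Every open subset of $U_n$ is metrisable, so the higher cohomology of $\mathcal R$ vanishes on $U_{n+1}$ and on $V_n\cap U_{n+1}$. The Mayer-Vietoris sequence now shows that
\[
H^k(V_{n+1},\mathcal R)\to H^k(V_n,\mathcal R)
\]
is surjective for $k=1$ and bijective for $k\geq2$. So for $k\geq2$ we have $H^k(V_n,\mathcal R)=0$ by induction, and both ends of the Milnor sequence
\[
0\to{\varprojlim}^1H^{k-1}(V_n,\mathcal R)\to H^k(X,\mathcal R)\to\varprojlim H^k(V_n,\mathcal R)\to0
\]
vanish. The remaining assertions follow from the exact sequence of sheaves $0\to\Z\to\mathcal R\to\mathcal S\to0$.
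\end{proof}

For example, if $X$ is $\R^3$ with a doubled origin, then Mayer-Vietoris gives $H^3(X,\Z)=\Z$. Every open Hausdorff subset of $X$ is homeomorphic to an open subset of $\R^3$, and so has trivial $H^3$. Thus there are Fell algebras with $\delta(A)\neq0$ in which every continuous-trace ideal has trivial Dixmier-Douady class. So the test for nonvanishing in \cite[\S6]{CaHR} does not detect every class.

\subsection{Attaching a cell}

Let $N$ be a compact metric space, and let $L$ be a closed subset with a collar. That is, $L=L\times\{0\}$ has a neighbourhood $L\times[0,1]$ such that $L\times[0,1)$ is open in $N$. Suppose that the weighted spectrum $X$ is the disjoint union of a closed set $C$ and $U=N\setminus L$. Suppose also that there are functions $\chi(l):C\to\N$, for $l\in L$, such that every sequence in $U$ with $x_n\to z$ in $N$ satisfies
\[
x_n\wto\delta_z\text{ if }z\in U,\qquad x_n\wto\chi(z)\text{ if }z\in L.
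\]
The spectrum of a noncommutative CW complex \cite{ELP} is built in finitely many such steps, with $N$ a disc.

A \emph{gluing datum} $(Q,E,\psi)$ consists of a stable algebra $Q$ over $C$, a bundle $E$ over $N$ with fibre $\K$, and a homomorphism $\psi:Q\to\Gamma(E|_L)$ \emph{of type $\chi$}, in the sense that $[\ev_l\circ\psi]=\chi(l)$ for all $l$. By Lemma~\ref{lem-rep},
\[
A(\psi)=\{(q,s)\in Q\oplus\Gamma(E):\psi(q)=s|_L\}
\]
is an algebra over $X$. Two data are \emph{equivalent} if there are isomorphisms $\alpha:Q\to Q'$ over $C$ and $\beta:E\to E'$ over $N$ such that $\beta\circ\psi$ and $\psi'\circ\alpha$ are homotopic through homomorphisms of type $\chi$.

\begin{thm}\label{thm-cell}
The map $(Q,E,\psi)\mapsto A(\psi)$ is a bijection from the equivalence classes of gluing data onto the Morita equivalence classes of algebras over $X$.
\end{thm}

\begin{proof}
Let $A$ be a stable algebra over $X$. The set $U$ is unramified, so the ideal over $U$ is $J=\Gamma_0(E)$ for a bundle $E$. Choose positive contractions $a_i\in\Ped(A)$ which generate $A$. The trace of each word in the $a_i$ extends continuously from $U$ to $N$, and hence is uniformly continuous. So there is a sequence $1=t_0>t_1>\cdots$ tending to $0$ such that, for $n\geq1$, Proposition~\ref{prop-drift} gives a transport over $L\times[t_{n+1},t_n]$ for which $a_1,\dots,a_n$ have drift at most $2^{-n}$. Together with any transport over $L\times[t_1,1]$, these identify $E$ over $L\times(0,1]$ with $E|_{L\times\{1\}}\times(0,1]$, in such a way that each $a_i(l,t)$ converges uniformly as $t\to0$. Thus $E$ extends to $N$, and every element of $A$ extends to a continuous section. Restriction to $L$ gives a homomorphism $\psi:A/J\to\Gamma(E|_L)$ of type $\chi$, and $A\cong A(\psi)$ by the five lemma.

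A homotopy of type $\chi$ defines a homomorphism $C(I,Q)\to C(I,\Gamma(E|_L))$, and the corresponding pullback is an algebra over $X\times I$. So equivalent data give Morita equivalent algebras by Theorem~\ref{thm-cht}.

For the converse, note that an isomorphism $\K\to\K\otimes\K$ is homotopic to the corner embedding through homomorphisms of multiplicity one. Hence every datum is equivalent to its tensor product with $\K$, and we may suppose that there is an isomorphism $\theta:A(\psi)\to A(\psi')$ over $X$. It induces an isomorphism $\alpha:Q\to Q'$ and a bundle isomorphism over $U$. After trivialising $E$ and $E'$ along the collar, the latter gives isomorphisms $\theta_t:E|_L\to E'|_L$ for $t\in(0,1]$. Since $\theta$ maps $A(\psi)$ into $A(\psi')$, we have $\theta_t\circ\psi\to\psi'\circ\alpha$ pointwise as $t\to0$. Now take $\beta$ to be $\theta$ off the collar and $\theta_1$ on it.
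\end{proof}

The next corollary covers the algebras obtained by doubling a space along its boundary, a construction of the kind suggested in \cite[\S7]{CaHR}, and allows multiplicities.

\begin{cor}\label{cor-boundary}
Suppose in addition that $C$ is unramified in itself, that $p:C\to L$ is a finite covering, and that $\chi(l)=m\sum_{p(y)=l}\delta_y$ for a fixed $m\geq1$. Then the Morita equivalence classes of algebras over $X$ correspond bijectively to
\[
H^3(N,\Z)\times[C,BPU(m)].
\]
\end{cor}

\begin{proof}
In a gluing datum, $Q$ is the section algebra of a bundle over $C$, and $\psi$ gives a continuous family of homomorphisms $\psi_y:Q_y\to E_{p(y)}$ of multiplicity $m$. The commutant of $\psi_y$ on its essential subspace is a copy $W_y$ of $M_m(\C)$. A local rank-one projection $e$ in $Q$ identifies $W_y$ with $\psi_y(e)E_{p(y)}\psi_y(e)$, so the $W_y$ form a bundle $W$ over $C$. The isomorphism classes of $E$ and $W$ depend only on the equivalence class of the datum. We have to show that each pair $(E,W)$ comes from exactly one class.

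The $\psi_y$ generate a closed right ideal $Y$ of $\Gamma(p^*E)$. This is a Hilbert module with commuting actions of $Q$ and $\Gamma(W)$, and $\K(Y)=Q\otimes_{C(C)}\Gamma(W)$. Since $W\otimes W^{\mathrm{op}}=\operatorname{End}W$, such a module amounts to a full, countably generated Hilbert module $Y'$ over $\Gamma(p^*E\otimes W^{\mathrm{op}})$ with $\K(Y')=Q$. The algebra $Q$ is stable exactly when $Y'\cong Y'\otimes\ell^2$, that is, when $Y'$ is the standard module \cite[Proposition~7.4]{La}. So for given $(E,W)$ the pair $(Q,Y)$ exists and is unique up to isomorphism.

Summing over the sheets of $p$ makes $Y$ a Hilbert $\Gamma(E|_L)$-module, and $\psi$ is induced by an isometric module embedding of $Y$ in $\Gamma(E|_L)$. Since $\Gamma(E|_L)$ is stable, such embeddings exist by Kasparov's stabilisation theorem. Any two are homotopic: use strongly continuous paths of isometries to make their ranges orthogonal, and then rotate one into the other.
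\end{proof}

\section{Examples}\label{sec-ex}

\subsection{A single point with multiplicity}

Let $L$ be a compact metric space and let $W$ be an $M_m(\C)$-bundle over $L$. The unitisation $A_W$ of $\Gamma_0(W\times(0,1])$ has spectrum the cone $X$ on $L$. The weights depend only on $m$: the complement of the vertex $o$ is unramified, and a sequence in it which tends to $o$ has limit $m\delta_o$.

\begin{prop}
The map $W\mapsto A_W$ is a bijection from $[L,BPU(m)]$ onto the Morita equivalence classes of algebras over $X$.
\end{prop}

\begin{proof}
Let $A$ be an algebra over $X$. Since $X$ is Hausdorff, a rank-one projection at $o$ extends to a projection $p$ in the quotient $A'$ over a smaller cone $sX$. After shrinking $s$, it has rank $m$ away from $o$. The full corner $pA'p$ is then the unitisation of an $m$-homogeneous algebra over $L\times(0,s]$, and so is a rescaled copy of some $A_W$. If $f$ represents $\gamma(A)$, then $x\mapsto f(sx)$ represents $\gamma(A_W)$. The maps $x\mapsto f(tx)$ for $t\in[s,1]$ form a homotopy, so $A$ and $A_W$ are Morita equivalent over $X$ by Theorem~\ref{thm-main}.

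If $A_W\otimes\K\cong A_{W'}\otimes\K$ over $X$, then the two projections $1\otimes e_{11}$ are equivalent at $o$, and hence over a small cone. Comparing corners gives $W\cong W'$.
\end{proof}

For $L=S^{n-1}$ with $n\geq4$ and $m=2$, the set of classes is $\pi_{n-2}(SO(3))=\pi_{n-2}(S^3)$. For instance, there are exactly twelve classes over the $8$-ball with multiplicity $2$ at its centre. So every classification of algebras with bounded trace has to involve the unstable homotopy groups of spheres, even when the spectrum is a contractible Hausdorff space.

\subsection{A liminary deformation which is not trivial}

Set $k_n=n^2+n+1$ and
\[
b_n(t)=\operatorname{diag}\big(0,\tfrac1n,\dots,\tfrac{n-1}n,1\big)\oplus\tfrac t2\,1_{n^2}\in M_{k_n}(\C).
\]
Let $A\subset\prod_{n\geq1}C(I,M_{k_n}(\C))$ be generated by $J=\bigoplus_nC(I,M_{k_n}(\C))$, the scalar functions $C(I)$ and $b=(b_n)$. Then $A/J=C([0,1]\times I)$, so every irreducible representation of $A$ is finite-dimensional. The spectrum is the product $X\times I$, where $X$ consists of $[0,1]$ and a sequence of isolated points $n$ which converges to every point of $[0,1]$. The quotient over each $\{x\}\times I$ is homogeneous. Thus $A\otimes\K$ satisfies all the hypotheses of Lemma~\ref{lem-slices} except that of bounded trace.

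We claim that $A_0$ and $A_1$ are not Morita equivalent. We have $k_n^{-1}\tr a(n)\to\tr a(t/2)$ for $a\in A_t$. The same then holds on $\Ped(A_t\otimes\K)$, which is the algebraic ideal generated by $1\otimes e_{11}$. So if $p$ is any full projection in $A_t\otimes\K$ and $a\in\Ped(A_t\otimes\K)_+$, then
\[
a(t/2)=0\quad\Longleftrightarrow\quad\tr a(n)/\tr p(n)\to0.
\]
An isomorphism $A_0\otimes\K\to A_1\otimes\K$ would permute the isolated points of $X$, and would therefore induce a homeomorphism of $[0,1]$ taking $0$ to $1/2$. There is no such homeomorphism.

\subsection{Epilogue}

In the last example the multiplicities are all infinite and do not change with $t$. What changes is their relative rate of growth, which is a continuous parameter. Bounded trace excludes this, and it is also what confines the traces in Proposition~\ref{prop-drift} to a compact finite-dimensional space. A classification of all liminary algebras would have to record such rates, and we do not know what the right invariant is.

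\end{document}
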